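\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title{A short proof of the equality case in the Gaussian Poincar\'e--Wirtinger inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Chiacchio, Krej\v{c}i\v{r}\'ik and Trombetti proved that a convex planar domain lying in a strip is itself a strip if the first non-trivial Neumann eigenvalue of the Hermite operator equals $1$. We give a short proof of this theorem and of its known extension to all convex domains in any dimension. The idea is to apply the Poincar\'e--Wirtinger inequality to $u(x)-u(x')$ with $x+x'$ held fixed, which produces a remainder term that forces extremal functions to be affine. Apart from basic real analysis, only Pr\'ekopa's theorem is used.
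\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a convex domain, that is, a non-empty open convex set, possibly unbounded and non-smooth. We write
\[
 \gamma(x):=e^{-|x|^2/2},\qquad dm_\gamma:=\gamma(x)\,dx,\qquad
 \av{f}:=\frac{1}{m_\gamma(\Omega)}\int_\Omega f\,dm_\gamma ,
\]
and $H^1_\gamma(\Omega)$ stands for the space of real functions that belong to $L^2(\Omega,dm_\gamma)$ together with their weak gradient. This note concerns the number
\begin{equation}\label{mu}
 \mu_1(\Omega):=\inf\left\{\av{|\nabla u|^2}\ :\ u\in H^1_\gamma(\Omega),\ \av{u}=0,\ \av{u^2}=1\right\},
\end{equation}
which is the first non-trivial eigenvalue of the Neumann problem for the Hermite operator,
\[
 -\divergence(\gamma\nabla u)=\mu\gamma u\quad\text{in }\Omega,
 \qquad
 \frac{\partial u}{\partial\mathbf n}=0\quad\text{on }\partial\Omega .
\]
We work only with \eqref{mu}, and we do not need to know in advance that the infimum is attained.

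The Poincar\'e--Wirtinger inequality $\mu_1(\Omega)\ge1$ follows from the work of Brascamp and Lieb \cite{BL76}; see \cite{AN,BCHT} for refinements. Brandolini, Chiacchio, Krej\v{c}i\v{r}\'ik and Trombetti \cite{BCKT} showed that, among convex planar domains contained in a strip, only strips give equality. Their proof bisects the domain repeatedly and then analyses the spectrum of thin domains. Beck and Jerison \cite{BJ} settled the equality case for all convex domains of $\R^N$, by extending Caffarelli's contraction theorem and the rigidity theorem of De Philippis and Figalli \cite{DPF}. Another proof is due to Livshyts \cite[Section~4]{Li}; see also Herscovici, Livshyts, Rotem and Volberg \cite[Theorem~4.1]{HLRV}. It solves an auxiliary Neumann problem on smooth approximations of $\Omega$, applies Bochner's formula with its boundary term, and passes to the limit by trace estimates. Related results based on Bochner's formula are in \cite{CZ,CF}.

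The proof given here needs no existence or regularity theory for differential equations, no optimal transport, no boundary integrals and no compact embedding. Its first step is a bound for the deficit
\[
 D[u]:=\av{|\nabla u|^2}-\av{u^2}+\av{u}^2 .
\]

\begin{theorem}\label{deficit}
For every convex domain $\Omega\subset\R^N$ and every $u\in H^1_\gamma(\Omega)$,
\begin{equation}\label{key}
 D[u]\ \ge\ \tfrac12\,\big\langle|\nabla u-\av{\nabla u}|^2\big\rangle .
\end{equation}
In particular, $\mu_1(\Omega)\ge1$.
\end{theorem}

From this we deduce the main theorem of \cite{BCKT}, in the general form found in \cite{BJ}.

\begin{theorem}\label{main}
A convex domain $\Omega\subset\R^N$ satisfies $\mu_1(\Omega)=1$ if and only if $\Omega+\R a=\Omega$ for some unit vector $a$. In particular, if $N=2$, $\Omega\subset\R\times(y_1,y_2)$ with $y_1,y_2\in\R$, and $\mu_1(\Omega)=1$, then $\Omega$ is a strip.
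\end{theorem}

No novelty is claimed for these statements. Inequality \eqref{key} has been obtained through Bochner's formula in several versions: in \cite{CFM} when $\av{\nabla u}=0$, in \cite[Theorem~4.1]{HLRV} with the constant $\frac14$, and in \cite[Section~3]{Pu} with the constant $\frac12$ for smooth uniformly log-concave weights on $\R^N$.

The closest precedent for our method is the \emph{rotation trick} of Brascamp and Lieb \cite{BL75}. It was recently revisited by Cordero-Erausquin, Livshyts and Rotem \cite{CLR}, whose account of \cite{BL75} we follow. There it improves the Poincar\'e inequality for \emph{even} functions and \emph{even} measures. Our observation is that the trick works without any symmetry of $\Omega$ or $u$, and then decides the equality case. Indeed, the exchange $x\leftrightarrow x'$ always preserves the slices $\{x+x'=\mathrm{const}\}$ of $\Omega\times\Omega$ and changes the sign of $u(x)-u(x')$.

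We prove Theorem~\ref{deficit} in Section~\ref{Sec.deficit} and Theorem~\ref{main} in Section~\ref{Sec.main}.

\section{Proof of Theorem~\ref{deficit}}\label{Sec.deficit}

The one result we quote is Pr\'ekopa's theorem \cite[Theorem~6]{Pr}: \emph{if $I$ is an open interval, $K\subset\R^N$ is a bounded convex domain and $W$ is a convex function on $I\times K$, then $\tau\mapsto\int_K e^{-W(\tau,z)}\,dz$ is log-concave on $I$.}

It yields the classical inequality of \cite{BL76} for smooth functions on bounded domains. For completeness we recall the well-known derivation (cf.\ \cite{BoLe,CK}).

\begin{lemma}\label{BL}
If $K\subset\R^N$ is a bounded convex domain, $F\in C^\infty(\R^N)$ and $\int_KF\,dm_\gamma=0$, then
\[
 \int_K F^2\,dm_\gamma\le\int_K|\nabla F|^2\,dm_\gamma .
\]
\end{lemma}

\begin{proof}
For $\eps>0$ put
\[
 W(\tau,z):=\frac{|z|^2}{2}-\tau F(z)+\frac{\tau^2}{2}\big(|\nabla F(z)|^2+\eps\big).
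\]
The Hessian of $W$ at $(0,z)$ is the positive definite form $(\sigma,\xi)\mapsto|\xi-\sigma\nabla F(z)|^2+\eps\sigma^2$. As $\overline K$ is compact, $W$ is convex on $(-\delta,\delta)\times K$ for some $\delta>0$. So the smooth function $Z(\tau):=\int_Ke^{-W(\tau,z)}\,dz$ is log-concave near $0$. Since $Z'(0)=\int_KF\,dm_\gamma=0$, this gives
\[
 0\ge Z''(0)=\int_K\big(F^2-|\nabla F|^2-\eps\big)\,dm_\gamma .
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deficit}]
We show that
\begin{equation}\label{double}
 \iint_{\Omega\times\Omega}\big(u(x)-u(x')\big)^2\,dm_\gamma(x)\,dm_\gamma(x')
 \le\frac12\iint_{\Omega\times\Omega}\big|\nabla u(x)+\nabla u(x')\big|^2\,dm_\gamma(x)\,dm_\gamma(x') .
\end{equation}
After expanding the squares and dividing by $m_\gamma(\Omega)^2$, this reads
\[
 2\av{u^2}-2\av{u}^2\le\av{|\nabla u|^2}+|\av{\nabla u}|^2 ,
\]
which is \eqref{key}, because $\big\langle|\nabla u-\av{\nabla u}|^2\big\rangle=\av{|\nabla u|^2}-|\av{\nabla u}|^2$.

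Assume first that $\Omega$ is bounded and $u\in C^\infty(\R^N)$. The change of variables
\[
 x=\frac{s+z}{\sqrt2},\qquad x'=\frac{s-z}{\sqrt2}
\]
is orthogonal, so $dm_\gamma(x)\,dm_\gamma(x')=dm_\gamma(s)\,dm_\gamma(z)$. For fixed $s$, we have $(x,x')\in\Omega\times\Omega$ exactly when $z$ lies in
\[
 K_s:=(\sqrt2\,\Omega-s)\cap(s-\sqrt2\,\Omega).
\]
This set is bounded, open and convex, and $K_s=-K_s$. The function
\[
 F_s(z):=u\Big(\frac{s+z}{\sqrt2}\Big)-u\Big(\frac{s-z}{\sqrt2}\Big)=u(x)-u(x')
\]
is odd, hence $\int_{K_s}F_s\,dm_\gamma=0$, and
\[
 \nabla F_s(z)=\frac{\nabla u(x)+\nabla u(x')}{\sqrt2}.
\]
Applying Lemma~\ref{BL} to $F_s$ on each non-empty $K_s$ and integrating with respect to $dm_\gamma(s)$, we get \eqref{double}.

In general, $\Omega$ is the increasing union of the bounded open convex sets
\[
 \Omega_j:=\{x\in\Omega:\ |x|<j,\ \dist(x,\R^N\setminus\Omega)>1/j\},
\]
whose closures lie in $\Omega$. By mollification, any $u\in H^1_\gamma(\Omega)$ is a limit in $H^1(\Omega_j)$ of functions in $C^\infty(\R^N)$. So \eqref{double} holds for $u$ on each $\Omega_j$, and on $\Omega$ by monotone convergence.
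\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sec.main}

Suppose that $\mu_1(\Omega)=1$, and let $(u_k)$ be a minimising sequence in \eqref{mu}. Then $\av{|\nabla u_k|^2}\to1$ and $D[u_k]\to0$. By \eqref{key}, the vectors $a_k:=\av{\nabla u_k}$ satisfy
\[
 \av{|\nabla u_k|^2}-|a_k|^2=\av{|\nabla u_k-a_k|^2}\longrightarrow0 .
\]
Along a subsequence, therefore, $a_k$ tends to a unit vector $a$, and $\av{|\nabla u_k-a|^2}\to0$.

Put $\ell(x):=a\cdot x$ and $b:=\av{\ell}$. The quadratic form $D$ is non-negative by \eqref{key}, so $\sqrt D$ is a seminorm on $H^1_\gamma(\Omega)$. Also $D[v]\le\av{|\nabla v|^2}$ for every $v$. Hence
\[
 D[\ell]^{1/2}\le D[u_k]^{1/2}+\av{|\nabla u_k-a|^2}^{1/2}\longrightarrow0 .
\]
Thus $\ell$ minimises $D$, and the vanishing of the first variation gives
\begin{equation}\label{EL}
 \int_\Omega\big(a\cdot\nabla v-(\ell-b)\,v\big)\,\gamma\,dx=0
 \qquad\text{for all }v\in H^1_\gamma(\Omega).
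\end{equation}
Take $v=\varphi/\gamma$ with $\varphi\in C_0^\infty(\R^N)$; the support of $\varphi$ may cross $\partial\Omega$. Since $(a\cdot\nabla v-\ell v)\gamma=a\cdot\nabla\varphi$, equation \eqref{EL} becomes
\[
 \int_\Omega\big(a\cdot\nabla\varphi+b\,\varphi\big)\,dx=0
 \qquad\text{for all }\varphi\in C_0^\infty(\R^N).
\]
Choosing $\varphi$ supported in $\Omega$ with $\int\varphi\,dx\neq0$, we find $b=0$. So the indicator function of $\Omega$ has zero distributional derivative in the direction $a$ on the whole of $\R^N$. Consequently, for each $\tau\in\R$, the sets $\Omega+\tau a$ and $\Omega$ differ by a null set. Being open, they have the same closure, and a convex domain is the interior of its closure. Therefore $\Omega+\R a=\Omega$.

Conversely, suppose that $\Omega+\R a=\Omega$ with $|a|=1$. Integrating first in the direction $a$, we see that $\ell(x)=a\cdot x$ satisfies $\av{\ell}=0$ and $\av{\ell^2}=1=\av{|\nabla\ell|^2}$. So $\mu_1(\Omega)\le1$, and equality holds by Theorem~\ref{deficit}.

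Finally, let $N=2$, $\Omega\subset\R\times(y_1,y_2)$ and $\mu_1(\Omega)=1$. As $\Omega$ contains a line parallel to $a$, we must have $a=\pm(1,0)$. Hence $\Omega=\R\times J$ for an open interval $J\subset(y_1,y_2)$, that is, $\Omega$ is a strip. \qed

\begin{thebibliography}{99}

\bibitem{AN}
B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry--Emery manifolds}, Comm. Partial Differential Equations \textbf{37} (2012), 2081--2092.

\bibitem{BJ}
T.~Beck and D.~Jerison, \emph{The Friedland--Hayman inequality and Caffarelli's contraction theorem}, arXiv:2102.00571.

\bibitem{BoLe}
S.~G.~Bobkov and M.~Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000), 1028--1052.

\bibitem{BCHT}
B.~Brandolini, F.~Chiacchio, A.~Henrot and C.~Trombetti, \emph{An optimal Poincar\'e--Wirtinger inequality in Gauss space}, Math. Res. Lett. \textbf{20} (2013), 449--457.

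\bibitem{BCKT}
B.~Brandolini, F.~Chiacchio, D.~Krej\v{c}i\v{r}\'ik and C.~Trombetti, \emph{The equality case in a Poincar\'e--Wirtinger type inequality}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{27} (2016), 443--464.

\bibitem{BL75}
H.~J.~Brascamp and E.~H.~Lieb, \emph{Some inequalities for Gaussian measures and the long-range order of the one-dimensional plasma}, in: Functional Integration and its Applications, Clarendon Press, Oxford, 1975, 1--14.

\bibitem{BL76}
H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CZ}
X.~Cheng and D.~Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. \textbf{19} (2017), 1650001.

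\bibitem{CFM}
D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{CK}
D.~Cordero-Erausquin and B.~Klartag, \emph{Interpolations, convexity and geometric inequalities}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{2050}, Springer, 2012, 151--168.

\bibitem{CLR}
D.~Cordero-Erausquin, G.~V.~Livshyts and L.~Rotem, \emph{Remarks on the Brascamp--Lieb inequality}, arXiv:2610.34289.

\bibitem{CF}
T.~A.~Courtade and M.~Fathi, \emph{Stability of the Bakry--\'Emery theorem on $\R^n$}, arXiv:1807.09845.

\bibitem{DPF}
G.~De Philippis and A.~Figalli, \emph{Rigidity and stability of Caffarelli's log-concave perturbation theorem}, Nonlinear Anal. \textbf{154} (2017), 59--70.

\bibitem{HLRV}
O.~Herscovici, G.~V.~Livshyts, L.~Rotem and A.~Volberg, \emph{Stability and the equality case in the B-theorem}, arXiv:2305.17794.

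\bibitem{Li}
G.~V.~Livshyts, \emph{On a conjectural symmetric version of Ehrhard's inequality}, arXiv:2103.11433.

\bibitem{Pr}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Pu}
E.~Putterman, \emph{Sharp stability for the (B)-theorem}, arXiv:2608.08472.

\end{thebibliography}

\end{document}
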